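\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newcommand\RR{\mathbb R}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\KK{\mathbb K}
\newcommand\e{\varepsilon}
\newcommand\Add{\mathrm{Add}}
\newcommand\MA{\mathrm{MA}}
\newcommand\val{\mathrm{val}}
\newcommand\diam{\mathrm{diam}}
\newcommand\dist{\mathrm{dist}}
\newcommand\Var{\mathrm{Var}}

\begin{document}

\title[Wave dynamic on tropical series in any dimension]{Wave dynamic on tropical series in any dimension: exact smoothing, a closed formula, and the Monge--Amp\`ere equation}
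\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalinin and Shkolnikov showed that the wave dynamic on planar tropical series can be approximated by a dynamic on smooth or nodal curves. We prove a stronger statement in every dimension: the hypersurfaces stay simplicial up to the boundary, apart from finitely many flips, and for almost every set of $N$ points the limit is reached exactly. We also find this limit. It is a difference of two tropical permanents, and it lies within $O(\log N)$ of the solution of the Monge--Amp\`ere equation with unit masses at the points. This establishes the Monge--Amp\`ere scaling limit in all dimensions, with a rate.
\end{abstract}
\maketitle

\subsection{Motivation and history}
Let $\Omega$ be a convex domain and $P$ a set of $N$ interior points. Kalinin and Shkolnikov \cite{KS} studied the least tropical series $G_P0_\Omega$ which vanishes on $\partial\Omega$ and is not smooth at the points of $P$. In the plane it describes the scaling limit of a sandpile perturbed at $P$, see \cite{KSsand}. It is the limit of a dynamic in which ``waves'' raise one coefficient at a time. The main theorem of their paper, \cite[Theorem 3]{KS}, says that after a small change of a polygon $\Omega$ and a small shortening of the waves, the dynamic passes only through smooth or nodal curves and ends near its limit.

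The strongest later results known to us are the following. The dynamic stops after finitely many waves: this was shown in \cite{Sh} for a segment, and in the current version of \cite{KS2} for compact domains of any dimension, without a bound on the number of waves. The paper \cite{KS2} also approximates the dynamic by one whose hypersurfaces are \emph{mild} on a prescribed compact subset of $\Omega^\circ$. Kalinin, Lupercio, Serrano and Shkolnikov \cite{KLSS} proved that in the plane $N^{-1/2}G_P0_\Omega$ converges, for generic points, to a solution of the Monge--Amp\`ere equation. They use the formulas of Euler and Pick, which give a rate for the curvature measures; the functions themselves converge by compactness. A version in higher dimensions is anticipated in \cite{KS2,LS}.

Here we improve both the smoothing theorem and the limit theorem. Several ingredients have predecessors. Lemma~\ref{lem_order} is a form, valid for all $P$ and in all dimensions, of the tree found for generic planar curves in \cite{KP}. Its proof lowers coefficients as in \cite{KLSS} and resembles Dhar's burning test \cite{Dh}. Deficits and the terminal gap come from \cite{KS2}. The link between tropical linear systems, permanents and assignment problems is the tropical Cramer rule \cite{RST,AGG}. Blow-ups and shortened waves come from \cite{KS}. The iteration over level sets in Section~\ref{sec_ma} is in the manner of De Giorgi and Stampacchia.

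\subsection{Plan of this paper, main objects}
Sections~\ref{sec_series} and~\ref{sec_waves} recall tropical series and waves in $\RR^d$. In Section~\ref{sec_dynamic} we match the coefficients raised by the dynamic with points of $P$. All later results on the dynamic rest on this matching. It gives an explicit bound on the length of the dynamic, also for unbounded domains (Theorem~\ref{th_rounds}), and a closed formula for the limit (Theorem~\ref{th_formula}). Section~\ref{sec_lift} lifts a wave to a field of any characteristic; \cite[Theorem 1]{KS} does this in characteristic two.

Sections~\ref{sec_blowup} and~\ref{sec_smooth} contain the smoothing. It works in any dimension and up to the boundary. The hypersurfaces are \emph{simplicial}, which is stronger than mild, except at finitely many moments. For almost every $P$ the end point is the limit itself.

In Section~\ref{sec_ma} we prove that for compact $\Omega$ and generic $P$
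$$|G_P0_\Omega-U|\leq C_d\,\diam(\Omega)\log(N+1),$$
where $U$ is the concave solution of $\MA(U)=\sum_{p\in P}\delta_p$, $U|_{\partial\Omega}=0$. The constant depends only on $d$, while the typical size of both functions is $N^{1/d}$. To our knowledge this estimate is new even for $d=2$. The main theorem, Theorem~\ref{th_main}, is assembled in Section~\ref{sec_summary}.

\section{Tropical series}\label{sec_series}
Let $\Omega\ne\RR^d$ be a closed convex subset of $\RR^d$ with non-empty interior. This section and the next adapt material of \cite{KS,KS2}; we give the arguments since $\Omega$ may be unbounded. A \emph{monomial} with \emph{exponent} $m\in\ZZ^d$ is a function $c+m\cdot x$.

\begin{definition}
An \emph{$\Omega$-tropical series} is a function $f:\Omega\to\RR_{\geq0}$ which vanishes on $\partial\Omega$ and is an infimum of monomials. Its \emph{canonical coefficients} are
$$a_m(f)=\sup_{x\in\Omega}(f(x)-m\cdot x)\in\RR\cup\{+\infty\}.$$
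We write $0_\Omega$ for the zero series and put $h_m=a_m(0_\Omega)$.
\end{definition}

Such an $f$ is concave. It is continuous, also on $\partial\Omega$, because it is non-negative and upper semicontinuous. We have $f=\inf_m(a_m(f)+m\cdot x)$, the function $m\mapsto a_m(f)$ is convex, and $f\leq g$ if and only if $a_m(f)\leq a_m(g)$ for all $m$. A sum of two series is a series, and so is an infimum of monomials lying between $0$ and a series. For $x\in\Omega^\circ$,
\begin{equation}\label{eq_finite}
a_m(f)+m\cdot x\geq h_m+m\cdot x\geq|m|\,\dist(x,\partial\Omega).
\end{equation}
So in $\Omega^\circ$ a series is locally a minimum of finitely many monomials. Conversely, a continuous non-negative function with this property and zero boundary values is concave, hence is a series.

\begin{definition}
The \emph{cell} of $f$ at $x\in\Omega^\circ$ is the finite set
$$T_f(x)=\{m\in\ZZ^d: a_m(f)+m\cdot x=f(x)\}.$$
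The \emph{chamber} of $m$ is the set of all $x\in\Omega$ where the same equality holds. The \emph{hypersurface} $C(f)$ is the set of $x\in\Omega^\circ$ with $|T_f(x)|\geq2$, that is, where $f$ is not smooth.
\end{definition}

A cell consists of all integer supergradients of $f$ at $x$. Thus it contains every lattice point of its convex hull.

We always assume that $\Omega$ is \emph{admissible}, meaning that $l_\Omega=\inf_{m\neq0}(h_m+m\cdot x)$ is an $\Omega$-tropical series. This holds for the planar domains called admissible in \cite{KS}. It clearly holds for \emph{$\QQ$-polyhedra}, the possibly unbounded polyhedra whose facets have rational normals. It also holds for compact $\Omega$. Indeed, by Dirichlet's theorem there is $m\ne0$ within $\e$ of an inward normal ray at a given $z\in\partial\Omega$, and then $h_m+m\cdot z\leq\e\,\diam(\Omega)$.

\section{Wave operators}\label{sec_waves}
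Fix a set $P\subset\Omega^\circ$ of $N\geq1$ points. Let $V(P,f)$ be the set of series $g\geq f$ with $P\subset C(g)$.

\begin{lemma}\label{lem_exists}
The set $V(P,f)$ has a least element $G_Pf$, and
$$G_Pf\leq f+\sum_{p\in P}\min(l_\Omega,l_\Omega(p)).$$
\end{lemma}
\begin{proof}
The right hand side belongs to $V(P,f)$, so $F=\inf V(P,f)$ is a series. For $p\in P$ take $g_j\in V(P,f)$ with $g_j(p)\to F(p)$. By \eqref{eq_finite} we may assume that all cells $T_{g_j}(p)$ contain the same two exponents. For each of them $F(x)\leq g_j(p)+m\cdot(x-p)$. In the limit, both lie in $T_F(p)$.
\end{proof}

The operator $G_p=G_{\{p\}}$ is the \emph{wave} from $p$. If $p\in C(f)$, then $G_pf=f$. Otherwise $T_f(p)=\{k\}$ for some $k$. Write $a_m=a_m(f)$ and put
$$c=\min_{m\neq k}(a_m+m\cdot p)-f(p)>0.$$
Let $\Add_k^tf$ be obtained from $f$ by replacing $a_k$ with $a_k+t$. For $0\leq t\leq c$ we call this operation a \emph{partial wave} of length $t$.

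\begin{lemma}\label{lem_wave}
For $0\leq t\leq c$ the function $\Add_k^tf$ is a series, its coefficients are canonical, and $G_pf=\Add_k^cf$. Hence, for all $f$, $p$ and $k$,
\begin{equation}\label{eq_wave}
a_k(G_pf)=\max\Big(a_k,\ \min_{m\neq k}\big(a_m+(m-k)\cdot p\big)\Big).
\end{equation}
\end{lemma}
\begin{proof}
The cell of $G_pf$ at $p$ contains some $m\neq k$. Therefore
$$a_k(G_pf)+k\cdot p\geq G_pf(p)\geq a_m+m\cdot p\geq f(p)+c.$$
So $c$ is finite and $f\leq\Add_k^tf\leq G_pf$. Since $\Add_k^cf$ is not smooth at $p$, it equals $G_pf$. The coefficients with $m\neq k$ remain canonical because the function has increased. The new coefficient of $k$ is canonical because its monomial is minimal at $p$.
\end{proof}

In particular, waves and partial waves from points of $P$, applied to $f$, never lead above $G_Pf$.

\section{Length of the dynamic}\label{sec_dynamic}
In this section and the next, $F=G_Pf$, $a_m=a_m(f)$ and $b_m=a_m(F)$. Let
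$$R=\{m: b_m>a_m\}$$
be the set of \emph{raised} exponents, and let $H=\sup(F-f)\leq\sum_{p\in P}l_\Omega(p)$. By \eqref{eq_finite} there is a \emph{gap} $\gamma>0$ such that
$$b_m+m\cdot p\geq F(p)+\gamma\qquad\text{for all }p\in P,\ m\notin T_F(p).$$

\begin{lemma}\label{lem_order}
The set $R$ has $r\leq N$ elements. There are an ordering $k_1,\dots,k_r$ of $R$ and distinct points $q_1,\dots,q_r\in P$ such that
$$T_F(q_i)\cap\{k_i,k_{i+1},\dots,k_r\}=\{k_i\}\qquad\text{for all }i.$$
\end{lemma}
\begin{proof}
Let $S\subset R$ be finite and non-empty. We claim that $|T_F(p)\cap S|=1$ for some $p\in P$. If not, lower all $b_m$, $m\in S$, by the same small amount. The result is a series $F'\neq F$ with $f\leq F'\leq F$. At each $p\in P$ its minimum is attained on $T_F(p)\cap S$ if this set is non-empty, and on $T_F(p)$ otherwise. In both cases it is attained at least twice, which contradicts the minimality of $F$.

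Apply the claim to $S$, delete the exponent found, and repeat. This orders $S$ and produces points with the stated property. They are distinct, because $k_j\in T_F(q_j)\setminus T_F(q_i)$ for $i<j$. So $|S|\leq N$ for every finite $S\subset R$, and we may take $S=R$.
\end{proof}

We put $Q=\{q_1,\dots,q_r\}$. Note that $T_F(q_i)\setminus\{k_i\}$ is non-empty, and that each of its elements either is not raised or equals $k_j$ with $j<i$.

A \emph{round} is a finite sequence of waves from points of $P$ in which every point occurs.

\begin{theorem}\label{th_rounds}
For any admissible $\Omega$, any $N\lceil H/\gamma\rceil$ rounds take $f$ exactly to $G_Pf$.
\end{theorem}
\begin{proof}
For the current series $u$ define the \emph{deficits} $\sigma_m=b_m-a_m(u)$ for $m\in R$, and $\sigma_m=0$ otherwise. They lie in $[0,H]$ and never increase. Suppose that at some moment all of them are at most $s$, and put $s'=\max(s-\gamma,0)$. We show by induction that after $i$ more rounds the deficits of $k_1,\dots,k_i$ are at most $s'$.

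The $i$-th round contains the wave from $q_i$. By \eqref{eq_wave}, after this wave the deficit of $k_i$ is at most
$$\max_{m\neq k_i}\Big(\sigma_m-\big(b_m+m\cdot q_i-F(q_i)\big)\Big).$$
A term with $m\notin T_F(q_i)$ is at most $s-\gamma$. A term with $m\in T_F(q_i)$ equals $\sigma_m$, which is at most $s'$ by the induction hypothesis. So every $r$ rounds replace $s$ by $s'$, and the theorem follows.
\end{proof}

No bound in terms of $N$ and $\Omega$ alone is possible, even for two points in a segment \cite{Sh}. We also need a version for partial waves.

\begin{lemma}\label{lem_half}
In an infinite sequence of rounds, replace each wave by a partial wave of at least half of the currently possible length. Then all deficits tend to zero.
\end{lemma}
\begin{proof}
Only the $r$ raised coefficients move. They increase and are bounded, so they converge. The difference between the two lowest monomials at $p$ depends continuously on them, and it tends to zero along the visits to $p$. So the limit belongs to $V(P,f)$. It is at most $F$, hence it equals $F$.
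\end{proof}

\section{A closed formula}\label{sec_formula}
\begin{definition}
For $x_1,\dots,x_n\in\Omega^\circ$ put
$$W_f(x_1,\dots,x_n)=\min\Big\{\sum_{i=1}^n(a_{m_i}+m_i\cdot x_i):\ m_1,\dots,m_n\in\ZZ^d\text{ pairwise distinct}\Big\}.$$
We call $P$ \emph{generic} for $f$ if no sum $\sum_{p\in P}v_p\cdot p$, with $v_p\in\ZZ^d$ not all zero, equals a difference of two finite coefficients of $f$. For $f=0_\Omega$ we simply say \emph{generic}.
\end{definition}

Thus $W_f$ is a tropical permanent, the value of an assignment problem. Non-generic configurations lie in countably many hyperplanes of $(\RR^d)^N$.

\begin{theorem}\label{th_formula}
For every $P$ and every $z\in\Omega^\circ$,
$$G_Pf(z)=W_f(q_1,\dots,q_r,z)-W_f(q_1,\dots,q_r).$$
If $P$ is generic for $f$, then $Q=P$.
\end{theorem}
\begin{proof}
Put $B=\sum_{k\in R}(b_k-a_k)$. For distinct exponents $m_i$ we have
$$\sum(a_{m_i}+m_i\cdot x_i)\geq\sum(b_{m_i}+m_i\cdot x_i)-B\geq\sum F(x_i)-B.$$
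Equality holds if $m_i\in T_F(x_i)$ for all $i$ and all raised exponents are used. For the points $q_1,\dots,q_r$ the assignment $q_i\mapsto k_i$ has both properties.

Now add the point $z$ and give it any $m\in T_F(z)$. If $m=k_i$, give $q_i$ another element of $T_F(q_i)$. If that element is $k_j$, then $j<i$, and we reassign $q_j$ in the same way. The indices decrease, so we end at an exponent which is not raised. The new assignment again has both properties. Subtracting the two equalities gives the formula.

For $m\in T_F(q_i)\setminus\{k_i\}$ we have $b_{k_i}=b_m+(m-k_i)\cdot q_i$. By induction,
\begin{equation}\label{eq_path}
b_{k_i}=a_{m_i}+\sum_{j\leq i}v_{ij}\cdot q_j,\qquad m_i\notin R,\quad v_{ij}\in\ZZ^d,\quad v_{ii}\neq0.
\end{equation}
Suppose that $p\in P\setminus Q$, and take $m\neq m'$ in $T_F(p)$. Substituting \eqref{eq_path} into $(m-m')\cdot p=b_{m'}-b_m$ gives a relation in which $v_p\neq0$. So $P$ is not generic.
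\end{proof}

For $N=1$ and $f=0_\Omega$ we recover $G_p0_\Omega=\min(l_\Omega,l_\Omega(p))$. In general each point needs only its $N+1$ lowest monomials. Once these are listed, the Hungarian method evaluates the formula for generic $P$ in a number of operations polynomial in $N$, however small the gap is.

\section{A lift of a wave in any characteristic}\label{sec_lift}
Let $\KK$ be a field with a real valuation. Extend it to $\KK(w_1,\dots,w_d)$ by the Gauss rule: the valuation of a polynomial in $w$ is the least valuation of its coefficients. Points are multiplied coordinatewise.

\begin{proposition}
Let $\Phi=\sum A_mX^m$ be a Laurent polynomial over $\KK$ with at least two terms, and let $y\in(\KK^*)^d$. Then
$$S_y\Phi(X)=\Phi(X)-\frac{\Phi(y)\,\Phi(wX)}{\Phi(wy)}$$
vanishes at $y$. The valuations of its coefficients are obtained from $a_m=\val(A_m)$ by the rule \eqref{eq_wave} with $p=\val(y)$.
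\end{proposition}
\begin{proof}
The vanishing is clear. The coefficient of $X^k$ equals
$$A_k\,\frac{\sum_{m\neq k}A_my^m(w^m-w^k)}{\sum_mA_my^mw^m}.$$
Its valuation is $a_k+\min_{m\neq k}(a_m+m\cdot p)-\min_m(a_m+m\cdot p)$. This agrees with \eqref{eq_wave} both when $k$ attains the last minimum and when it does not.
\end{proof}

\section{$\QQ$-polyhedra and blow-ups}\label{sec_blowup}
Let $\Delta$ be a $\QQ$-polyhedron. Its \emph{normals} $\nu$ are the primitive inward normal vectors of its facets. The function $m\mapsto h_m$ of $\Delta$ is finite exactly on the support of the normal fan, and is linear on each cone. We call $\Delta$ \emph{unimodular} if each cone is generated by a part of a basis of $\ZZ^d$. The next definition plays the role of nice quasi-degrees in \cite{KS}.

\begin{definition}
A unimodular $\QQ$-polyhedron $\Delta$ with $P\subset\Delta^\circ$ is \emph{adapted} to $P$ if
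\begin{itemize}
\item in each cone of its normal fan, at most one generator is an exponent raised in $G_P0_\Delta$;
\item the numbers $h_\nu$ of $\Delta$ are linearly independent over $\QQ$ modulo the $\QQ$-span of the coordinates of the points of $P$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop_adapted}
Let $\Omega$ be compact or a $\QQ$-polyhedron, and let $\e>0$. There is an adapted $\Delta\subset\Omega$ such that $0\leq G_P0_\Omega-G_P0_\Delta<\e$ on $\Delta$ and $G_P0_\Omega<\e$ on $\Omega\setminus\Delta$.
\end{proposition}
\begin{proof}
Choose $0<\eta<\min_Pl_\Omega$ with $N\eta<\e$, and put $\Omega_\eta=\{l_\Omega\geq\eta\}$. Consider any $\QQ$-polyhedron $\Delta$ with $\Omega_\eta\subset\Delta\subset\Omega$. Write $F_\Omega=G_P0_\Omega$ and $F_\Delta=G_P0_\Delta$.

By Lemma~\ref{lem_exists}, $F_\Omega\leq Nl_\Omega\leq N\eta$ outside $\Delta^\circ$. For large $n$ the $\Delta$-tropical series $\min(F_\Omega,nl_\Delta)$ equals $F_\Omega$ near $P$, so $F_\Delta\leq F_\Omega$. For $c>N\eta$ take the function equal to $\min(F_\Omega,F_\Delta+c)$ on $\Delta$ and to $F_\Omega$ elsewhere. It coincides with $F_\Omega$ near $\partial\Delta$, so it is an $\Omega$-tropical series. It is not smooth at any point of $P$. Hence $F_\Omega\leq F_\Delta+c$, and the required inequalities hold for all such $\Delta$.

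By Lemma~\ref{lem_order} and \eqref{eq_finite}, an exponent $k$ raised in $F_\Delta$ satisfies
$$|k|\,\dist(P,\partial\Omega_\eta)\leq\max_PF_\Omega.$$
So it lies in a finite set $M$ which does not depend on $\Delta$.

Choose a $\QQ$-polyhedron $\Delta_0$ such that all polyhedra close enough to it in the Hausdorff metric lie between $\Omega_\eta$ and $\Omega$. For compact $\Omega$ this is possible because $\Omega_\eta$ is a compact subset of $\Omega^\circ$. For a $\QQ$-polyhedron, impose $h_\nu+\nu\cdot x\geq\eta/2$ for all its normals.

A \emph{blow-up} in the direction of a lattice vector $v$ of the normal fan is the cut by $h_v+v\cdot x\geq\tau$ with small $\tau>0$. It moves the polyhedron arbitrarily little and performs the star subdivision of the fan at $v$. Every rational fan becomes unimodular after finitely many star subdivisions \cite[Theorem 11.1.9]{CLS}, so we can make $\Delta_0$ unimodular.

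Next, while two normals $\nu,\nu'\in M$ span a cone, blow up in the direction $\nu+\nu'$. This preserves unimodularity, and the pair $\nu,\nu'$ never spans a cone again. Since $M$ is finite, the process stops. The resulting polyhedron is simple, so small parallel shifts of its facets preserve the fan. A generic shift gives the required independence.
\end{proof}

\section{Smooth dynamic}\label{sec_smooth}
\begin{definition}
A series is \emph{simplicial} if each of its cells is affinely independent. It is \emph{mild} \cite{KS2} if each cell is the vertex set of its convex hull. It has a \emph{single flip} if it is mild and the affine dependences among the elements of its cells, taken over all cells, span a one-dimensional space.
\end{definition}

So the cells of a simplicial series span lattice simplices without other lattice points. For $d=2$ this means that the curve is smooth, and a single flip means that it is smooth except for exactly one node. For $d\geq3$ such simplices need not be unimodular, and we do not claim that they are.

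Fix an adapted $\Delta$. We use the notation of Section~\ref{sec_dynamic} for the initial series $0_\Delta$, so $F=G_P0_\Delta$. For a $\Delta$-tropical series $u\leq F$ put
$$R(u)=\{k:a_k(u)>h_k\}\subset R.$$
An exponent is \emph{active} if it belongs to some cell of $u$.

\begin{lemma}\label{lem_active}
Let $0_\Delta\neq u\leq F$. Every active $m\notin R(u)$ is, for some normal $\nu$, the least positive multiple of $\nu$ outside $R(u)$. In particular, $u$ is a tropical polynomial.
\end{lemma}
\begin{proof}
We have $m\neq0$, since $a_0(u)=\sup u>0$. Write $m=\sum n_i\nu_i$, where the $n_i$ are positive integers and the $\nu_i$ are generators of one cone. Put $\ell_v=h_v+v\cdot x$. Then $\ell_m=\sum n_i\ell_{\nu_i}$, and each $\ell_{\nu_i}$ is positive on $\Delta^\circ$. At some interior point $u=\ell_m$, whereas $u\leq\ell_v$ for every $v\notin R(u)$.

If some $\nu_i\notin R$, this forces $m=\nu_i$. Otherwise the sum has only one term, as $\Delta$ is adapted. Then $m=n\nu$, and the same comparison shows that $n$ is minimal.
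\end{proof}

Call $u\leq F$ \emph{general} if the numbers $h_\nu$ and $a_k(u)$, $k\in R(u)$, are together linearly independent over $\QQ$.

\begin{lemma}\label{lem_flip}
A general series $u$ is simplicial. Suppose that the wave from $p\in P$ takes it to $\Add_k^cu$. Then $u_t=\Add_k^tu$ is simplicial for all but finitely many $t\in(0,c)$, and has a single flip for the remaining ones.
\end{lemma}
\begin{proof}
Let $\lambda$ be a rational affine dependence in a cell, so that $\sum\lambda_m=0$ and $\sum\lambda_mm=0$. The monomials of the cell agree at a point, so their coefficients satisfy
\begin{equation}\label{eq_dep}
\sum\lambda_ma_m=0.
\end{equation}
By Lemma~\ref{lem_active} the active coefficients of a general $u\neq0_\Delta$ are independent over $\QQ$. Hence $u$ is simplicial. The zero series is simplicial trivially.

For $0<t<c$ the set $R(u_t)=R(u)\cup\{k\}$ is fixed. By Lemma~\ref{lem_active} the active exponents lie in a fixed finite set, and the coefficients of its elements other than $k$ are independent over $\QQ$. So \eqref{eq_dep} and $\lambda_k=0$ imply $\lambda=0$. It follows that the dependences in all cells of $u_t$ span a space of dimension at most one. It also follows that a given affinely dependent set can be a cell for at most one $t$.

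It remains to show that $u_t$ is mild. Suppose that an element $m$ of a cell is a convex combination $\sum\mu_jm_j$ of other elements, with all $\mu_j>0$. Then $a_m(u_t)=\sum\mu_ja_{m_j}(u_t)$, and $k$ occurs in this dependence. If $m=k$, the monomial of $k$ is an average of other monomials. This is impossible, since it is the only minimal one at $p$. If $k$ is one of the $m_j$, then $a_m(u_{t'})>\sum\mu_ja_{m_j}(u_{t'})$ for $t'<t$. This contradicts the convexity of canonical coefficients.
\end{proof}

\begin{proposition}\label{prop_smooth}
For each $\e>0$ there are a $\Delta$-tropical polynomial $g<\e$ with $G_Pg=F$, and a finite sequence of partial waves from points of $P$ leading from $g$ to some $g'$, such that:
\begin{enumerate}[a)]
\item no wave is applied to a chamber which meets $\partial\Delta$;
\item the series before and after each wave are simplicial, and so are the series during the waves, apart from finitely many with a single flip;
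\item $0\leq F-g'<\e$, and the Hausdorff distance between $C(g')$ and $C(F)$ is less than $\e$;
\item $g'=F$ if the $dN$ coordinates of the points of $P$ are linearly independent over $\QQ$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $E$ be the $\QQ$-span of the numbers $h_\nu$ and of the coordinates of the points of $P$. Call $u\leq F$ \emph{free} if the numbers $a_k(u)$, $k\in R(u)$, are independent modulo $E$. A free series is general. A partial wave takes a free series to a free one for all but countably many lengths. So from any free series we can run an infinite sequence of partial waves as in Lemma~\ref{lem_half}, with a free series after each of them. Its deficits tend to zero.

\emph{The series $g$.} Run such a sequence from $0_\Delta$ until we reach $u$ with $R(u)=R$. For a small rational $\theta>0$ put
$$c_m=(1-\theta)h_m+\theta a_m(u),\qquad g=\inf_m(c_m+m\cdot x).$$
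Then $0\leq g\leq F$, so $G_Pg=F$. Also $g\leq c_0\leq\theta\sup F<\e$.

The coefficients $c_m$ are canonical. For $m\notin R$ this holds because $c_m=h_m$. For $k\in R$ choose $z,x\in\Delta$ at which the monomial of $k$ is minimal for $0_\Delta$ and for $u$, respectively. These points exist since $\Delta$ is a polyhedron and $u$ is a tropical polynomial. Then the monomial of $k$ is minimal for $g$ at $(1-\theta)z+\theta x$. Thus $R(g)=R$. Since $h_k\in E$ and $\theta$ is rational, $g$ is free.

\emph{The waves.} Now run such a sequence from $g$. It moves only exponents $k\in R$. Their monomials are at least $c_k-h_k>0$ on $\Delta$, which gives a). Lemma~\ref{lem_flip} gives b). Stop at a series $g'$ whose deficits are all less than a small $\e'<\e$. Then $0\leq F-g'<\e'$.

The series $F$ and $g'$ coincide on a neighborhood of $\partial\Delta$ of a width independent of $\e'$, where no raised monomial is minimal. Suppose that one of them is affine on a ball of radius $\rho$ in $\Delta$, and the other is not smooth at its center. The second minus the first is then concave on the ball, and has a non-zero integer supergradient at the center. So this difference varies by at least $\rho$, and $\rho\leq\e'$. For small $\e'$ this proves c).

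\emph{The exact end point.} In case d), take $\e'<\gamma$ and continue with the full waves from $q_1,\dots,q_r$, in this order. Suppose that $k_1,\dots,k_{i-1}$ have zero deficit. At $q_i$, the monomials of $T_F(q_i)\setminus\{k_i\}$ have the value $F(q_i)$, and those outside $T_F(q_i)$ have larger values. So the wave from $q_i$ raises the coefficient of $k_i$ exactly to $b_{k_i}$. After $r$ waves we arrive at $F$.

Every finite $h_m$ is an integer combination of the $h_\nu$. Hence the triangular system \eqref{eq_path} shows that the numbers $h_\nu,b_{k_1},\dots,b_{k_r}$ are independent over $\QQ$. They lie in $E$, and the raised coefficients not yet moved to their final values are independent modulo $E$. So the series after each of the last $r$ waves is general, and Lemma~\ref{lem_flip} gives b) for these waves too.
\end{proof}

\section{The Monge--Amp\`ere equation}\label{sec_ma}
In this section $\Omega$ is compact. For a continuous concave $u$ on $\Omega$ put
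$$u^*(y)=\max_{x\in\Omega}(u(x)-y\cdot x),\qquad y\in\RR^d.$$
This function is convex. A point $x$ attaining the maximum is a \emph{contact point} of $u$ for the slope $y$. For a Borel set $E\subset\Omega^\circ$, the Monge--Amp\`ere measure $\MA(u)(E)$ is the volume of the set of slopes which have a contact point in $E$.

We use two classical facts, see \cite[Chapter 2]{Fi}. For each finite Borel measure $\mu$ on $\Omega^\circ$ there is a unique continuous concave $U_\mu$ with $\MA(U_\mu)=\mu$ and $U_\mu|_{\partial\Omega}=0$. If measures $\mu_j$ of bounded mass converge to $\mu$ vaguely, that is, against continuous functions with compact support in $\Omega^\circ$, then $U_{\mu_j}\to U_\mu$ uniformly on $\Omega$.

\begin{theorem}\label{th_ma}
Let $F=G_P0_\Omega$, let $Q\subset P$ be given by Lemma~\ref{lem_order}, and let $U=U_\mu$ for $\mu=\sum_{q\in Q}\delta_q$. Then
$$\max_\Omega|F-U|\leq C_d\,\diam(\Omega)\log(N+1),$$
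where $C_d$ depends only on $d$. For generic $P$ this holds with $Q=P$.
\end{theorem}

The idea is that $U$ gives a unit volume of slopes to each point of $Q$, while $F$ gives it one lattice slope. The error made in passing from volumes to lattice points is controlled by a discrete Laplacian, which can be summed by parts.

A translation, and a simultaneous rescaling of arguments and values, preserve slopes. So we assume that $0\in\Omega$ and $\diam(\Omega)=1$. Then $F^*$, $U^*$ and $F^*-U^*$ are $1$-Lipschitz.

For each $m\in\ZZ^d$ choose a contact point $\xi(m)$ of $F$ as follows. Put $\xi(k_i)=q_i$. If $m\notin R$, then $F^*(m)=h_m$, and we take a point of $\partial\Omega$ minimizing $m\cdot x$. For every Borel $E\subset\Omega^\circ$ we obtain
\begin{equation}\label{eq_count}
\#\{m:\xi(m)\in E\}=\#(Q\cap E)=\MA(U)(E).
\end{equation}

Let $e_1,\dots,e_d$ be the standard basis. Put $L=d+1$, $K=4dL$, $\Psi=F^*+U^*$, and
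$$\kappa(m)=2\sum_{i=1}^d\big(\Psi(m+Le_i)+\Psi(m-Le_i)-2\Psi(m)\big).$$
A second difference of $F^*$ or $U^*$ with step $L$ lies in $[0,L\,\diam(\Omega)]$. Hence $0\leq\kappa\leq K$. The \emph{cube of $m$} is $m+[-\frac12,\frac12]^d$.

\begin{lemma}\label{lem_local}
Let $u\in\{F,U\}$, and let $x$ be a contact point of $u$ for a slope $y$ in the cube of $m$. Then for $m'\in\{m,m\pm e_1,\dots,m\pm e_d\}$,
$$u^*(m')-\kappa(m)\leq u(x)-m'\cdot x\leq u^*(m').$$
\end{lemma}
\begin{proof}
The right inequality is the definition of $u^*$. For the left one put $y'=2y-m'$. Since $u^*(y')\geq u(x)-y'\cdot x$ and $u^*(y)=u(x)-y\cdot x$, we have
$$u^*(m')-(u(x)-m'\cdot x)\leq u^*(m')+u^*(y')-2u^*(y).$$
The right hand side does not change if we subtract from $u^*$ a supporting affine function at $m$. Call the result $\tilde u$; it is convex, non-negative, and zero at $m$. Both $m'$ and $y'$ are within $\ell^1$-distance $L$ of $m$, so they lie in the convex hull of the points $m\pm Le_i$. On this hull
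$$\tilde u\leq\sum_i\big(\tilde u(m+Le_i)+\tilde u(m-Le_i)\big)\leq\kappa(m)/2.$$
Hence the right hand side is at most $\kappa(m)$.
\end{proof}

For a finitely supported function $\chi$ on $\ZZ^d$ put $\Var(\chi)=\sum_{m,i}|\chi(m+e_i)-\chi(m)|$.

\begin{lemma}\label{lem_parts}
We have $\sum_m\chi(m)\kappa(m)\leq4L^2\,\Var(\chi)$.
\end{lemma}
\begin{proof}
Summation by parts turns the left hand side into
$$2\sum_{m,i}\big(\chi(m)-\chi(m+Le_i)\big)\big(\Psi(m+Le_i)-\Psi(m)\big).$$
The second factor is at most $2L$ in absolute value. The absolute values of the first factors sum to at most $L\,\Var(\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_ma}]
Let $(u,v)$ be $(F,U)$ or $(U,F)$. We bound $\varphi=u-v$ from above. On $\ZZ^d$ put $D=u^*-v^*$, and let $D^+(m)$ be the maximum of $D$ over $m$ and its $2d$ neighbors. Then $D\leq D^+\leq D+1$.

\emph{Counting.} Let $x$ be a contact point for a slope in the cube of $m$. We have $\varphi(x)=(u(x)-m'\cdot x)-(v(x)-m'\cdot x)$ for every $m'$. So Lemma~\ref{lem_local} gives
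\begin{align}
\varphi(x)&\geq D^+(m)-\kappa(m)&&\text{if $x$ is a contact point of $u$},\label{eq_u}\\
\varphi(x)&\leq D(m)+\kappa(m)&&\text{if $x$ is a contact point of $v$}.\label{eq_v}
\end{align}
For $t\geq0$ the set $E=\{\varphi>t\}$ lies in $\Omega^\circ$. We claim that
\begin{equation}\label{eq_levels}
\#\{m:D^+-\kappa>t\}\leq\#(Q\cap E)\leq\#\{m:D+\kappa>t\}.
\end{equation}
Let $u=F$. By \eqref{eq_u}, each $m$ counted on the left has $\xi(m)\in E$. By \eqref{eq_v}, the cubes of the $m$ counted on the right cover all slopes for which $U$ has a contact point in $E$. Now let $u=U$. For all slopes in the cube of an $m$ counted on the left, the contact points of $U$ lie in $E$. Each $m$ with $\xi(m)\in E$ is counted on the right. In both cases \eqref{eq_count} proves the claim.

Taking $t=0$ we get $\#\{D>K\}\leq N$. So for $s\geq K$ we may define
$$J(s)=\Var\big((D-s)_+\big).$$
This function is non-increasing, and $J(K)\leq2dN$. Summing along a coordinate ray shows that $\max D\leq s+J(s)$.

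\emph{Decay of $J$.} Let $s\geq2K+1$. Integrating \eqref{eq_levels} over $t\geq s$ gives
$$\sum_m(D^+-\kappa-s)_+\leq\sum_m(D+\kappa-s)_+.$$
Deleting $\kappa$ changes the $m$-th term on either side by at most $\kappa(m)$, and only if $D(m)>s-K$. Therefore
$$\sum_m\big((D^+-s)_+-(D-s)_+\big)\leq2\sum_{D(m)>s-K}\kappa(m).$$
The left hand side is at least $J(s)/2d$: assign each edge of the lattice to an endpoint where $D$ is smaller. To estimate the right hand side, put
$$\chi=(D-s+K+1)_+-(D-s+K)_+.$$
This function is non-negative, finitely supported, and equal to $1$ where $D>s-K$. Both $\chi$ and $(D-s+K)_+$ are non-decreasing functions of $D$, so their variations add up:
$$\Var(\chi)=J(s-K-1)-J(s-K)\leq J(s-K-1)-J(s).$$
By Lemma~\ref{lem_parts}, with $A=16dL^2$, we get $J(s)\leq A\big(J(s-K-1)-J(s)\big)$. That is,
$$J(s)\leq\frac{A}{A+1}\,J(s-K-1).$$

\emph{Conclusion.} Put $j=\lceil(A+1)\log(2dN)\rceil$ and $s=K+j(K+1)$. Then
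$$J(s)\leq2dN\,e^{-j/(A+1)}\leq1,$$
so $\max D\leq s+1$. Every interior point is a contact point of $v$ for some slope. Hence \eqref{eq_v} gives
$$\varphi\leq2K+1+(K+1)\big\lceil(A+1)\log(2dN)\big\rceil\leq C_d\log(N+1).$$
The last assertion of the theorem follows from Theorem~\ref{th_formula}.
\end{proof}

\begin{corollary}\label{cor_limit}
Let $\Omega\subset\RR^d$ be any compact convex domain. Let $P_N\subset\Omega^\circ$ be generic sets of $N$ points whose empirical measures $\mu_N=\frac1N\sum_{p\in P_N}\delta_p$ converge vaguely to $\mu$. Then
$$\max_\Omega\big|N^{-1/d}G_{P_N}0_\Omega-U_{\mu_N}\big|\leq C_d\,\diam(\Omega)\,N^{-1/d}\log(N+1),$$
and $N^{-1/d}G_{P_N}0_\Omega\to U_\mu$ uniformly on $\Omega$. In particular, this holds almost surely for independent points with an absolutely continuous law $\mu$.
\end{corollary}
\begin{proof}
We have $U_{N\mu_N}=N^{1/d}U_{\mu_N}$. Apply Theorem~\ref{th_ma} and the stability of solutions.
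\end{proof}

The points may approach the boundary, and $\mu$ may be singular. Some genericity is necessary, as an example in \cite{KLSS} shows. The notion of genericity used there differs from ours; both hold for almost every configuration.

\begin{remark}
The error in Theorem~\ref{th_ma} does not tend to zero. Let $\Omega=[-1,1]^d$, and let a generic $P$ tend to the origin. By Theorem~\ref{th_formula}, $F(0)$ tends to the $(N+1)$-st smallest $\ell^1$-norm of a lattice vector, which is an integer. On the other hand, $U(0)$ tends to $\frac12(d!\,N)^{1/d}$. For infinitely many $N$ the two limits differ by more than $1/3$. So the rate in Corollary~\ref{cor_limit} is sharp up to the logarithm.
\end{remark}

We do not know whether the logarithm is needed.

\begin{question}
Can $\log(N+1)$ in Theorem~\ref{th_ma} be replaced by a constant?
\end{question}

\section{Summary}\label{sec_summary}
We collect the results on the dynamic started at $0_\Omega$. For $d=2$, items c)--f) give the conclusions of \cite[Theorem 3]{KS}, with at most one node at a time. Item g) removes the approximation of the end point.

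\begin{theorem}\label{th_main}
Let $d\geq1$, let $\Omega\subset\RR^d$ be a compact convex domain or a $\QQ$-polyhedron, and let $P\subset\Omega^\circ$ consist of $N\geq1$ points.
\begin{enumerate}[a)]
\item The wave dynamic reaches $G_P0_\Omega$ in at most $N\lceil H/\gamma\rceil$ rounds, where $H=\sup G_P0_\Omega$ and $\gamma$ is the gap.
\item If $P$ is generic, then $G_P0_\Omega(z)=W_{0_\Omega}(P,z)-W_{0_\Omega}(P)$ on $\Omega^\circ$. If moreover $\Omega$ is compact, this function is within $C_d\,\diam(\Omega)\log(N+1)$ of the concave solution of $\MA(U)=\sum_{p\in P}\delta_p$, $U|_{\partial\Omega}=0$.
\end{enumerate}
For each $\e>0$ there are a unimodular $\QQ$-polyhedron $\Delta\subset\Omega$ with $P\subset\Delta^\circ$, a $\Delta$-tropical polynomial $g$, and a finite sequence of partial waves from points of $P$ leading from $g$ to some $g'$, with the following properties.
\begin{enumerate}[a)]
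\setcounter{enumi}{2}
\item We have $g<\e$ and $G_Pg=G_P0_\Delta$. The latter series, extended by zero, is $\e$-close to $G_P0_\Omega$ on all of $\Omega$.
\item No wave is applied to a chamber which meets $\partial\Delta$.
\item All series on the way, including $g$ and $g'$, are simplicial on the whole of $\Delta^\circ$, apart from finitely many which occur during the waves and have a single flip.
\item The series $g'$ and its hypersurface are $\e$-close to $G_P0_\Delta$ and its hypersurface.
\item If the coordinates of the points of $P$ are linearly independent over $\QQ$, then $g'=G_P0_\Delta$.
\end{enumerate}
\end{theorem}

Item a) is Theorem~\ref{th_rounds}, and b) combines Theorems~\ref{th_formula} and~\ref{th_ma}. For c)--g), take $\Delta$ from Proposition~\ref{prop_adapted} and apply Proposition~\ref{prop_smooth} to it.

\end{document}
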